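# Offer and cut: a short proof of Borel determinacy for delay games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Zimmermann proved that in a delay game with a Borel winning condition, either the output player wins for some delay function, or the input player has one strategy that wins for all delay functions. We give a half-page proof. It uses a game whose strategies for the input player are, by definition, strategies of the required kind, so only the output player's strategy needs translating. Separately, we answer a question of Klein and Zimmermann: the input player need not remember the past values of the delay function.

## 1. The theorem and what is new

Let $A$ and $B$ be finite nonempty alphabets, and let $L\subseteq(A\times B)^\omega$. We identify $(A\times B)^\omega$ with $A^\omega\times B^\omega$. Write $\mathbb N_+=\{1,2,\dots\}$, and write $w{\restriction}n$ for the prefix of $w$ of length $n$.

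A *delay function* is a map $f\colon\mathbb N\to\mathbb N_+$. In round $i=0,1,\dots$ of the *delay game* $\Gamma_f(L)$, Player I picks a word $u_i\in A^{f(i)}$, and then Player O picks a letter $b_i\in B$. Player O wins if the *outcome* $(u_0u_1\cdots,\ b_0b_1\cdots)$ lies in $L$. Otherwise Player I wins. A strategy for O determines $b_i$ from $u_0\cdots u_i$. A player *wins the game* if that player has a winning strategy.

A *history-tracking strategy* for I is a map $\tau\colon B^*\times\mathbb N_+^*\to A^\omega$. It can be used with any delay function $f$, by playing

$$u_i=\tau\big(b_0\cdots b_{i-1},\ f(0)\cdots f(i-1)\big){\restriction}f(i).$$

It is *omnipotent* for $L$ if it wins $\Gamma_f(L)$ for every $f$.

**Theorem 1** (Klein and Zimmermann [6, §5]). *If $L$ is Borel, then either O wins $\Gamma_f(L)$ for some $f$, or I has an omnipotent history-tracking strategy for $L$.*

The alternatives exclude each other, since the two strategies could be played against one another.

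**Previous work.** Delay games go back to Hosch and Landweber [4]. Holtmann, Kaiser and Thomas [3, §3] related O's strategies to continuous maps. The only proof of Theorem 1 that I know of is the original one. It passes to a letter-by-letter game in which O may skip moves, but loses if she skips forever. It shows by transfinite induction that this game is Borel, applies Martin's theorem, and translates each player's winning strategies back.

**What is new.** The main contribution is the proof of Theorem 1 in Section 2. It has no skip symbols, no condition against skipping forever, no induction on the Borel hierarchy, and no strategy translation for Player I. Section 3 compares the two proofs. Section 4 strengthens the theorem, answering a question left open in [6]. Section 2 does not depend on the later sections.

Like the original proof, ours works in ZFC and uses the compactness of $A^\omega$ and Martin's theorem.

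**Martin's theorem** ([7]; see [5, Theorem 20.5]). *Let $X_i,Y_i$ $(i\in\mathbb N)$ be nonempty sets with the discrete topology, and let $W\subseteq\prod_i(X_i\times Y_i)$ be Borel in the product topology. In round $i$, Player I picks $x_i\in X_i$, and then Player O picks $y_i\in Y_i$. Player O wins if and only if the play lies in $W$. Then one of the players has a winning strategy.*

As usual, a strategy here is a function of the opponent's previous moves.

## 2. Proof of Theorem 1

Consider the following *cut game*.

> In round $i$, Player I *offers* an infinite word $w_i\in A^\omega$. Player O replies with a letter $b_i\in B$ and a number $n_i\in\mathbb N_+$, which *cuts* the offer down to $u_i=w_i{\restriction}n_i$. She wins if the outcome $(u_0u_1\cdots,\ b_0b_1\cdots)$ lies in $L$.

The first $k$ rounds fix the first $k$ letters of both components of the outcome. So the outcome is a continuous function of the play, and O's winning set is Borel. By Martin's theorem, one of the players has a winning strategy.

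**Suppose I has a winning strategy.** It maps $(b_0\cdots b_{i-1},\ n_0\cdots n_{i-1})$ to an infinite word, so it is a history-tracking strategy. Its outcomes in $\Gamma_f(L)$ are its outcomes in the cut game when O always picks $n_i=f(i)$. Hence it is omnipotent.

**Suppose O has a winning strategy $\sigma$.** Let $p$ be a position, that is, a finite sequence of completed rounds. Call a finite word $u$ *available* at $p$ if $\sigma$ cuts some offer made at $p$ down to $u$, and fix one such offer $w(p,u)$. Every infinite word has a prefix available at $p$, because that infinite word can itself be offered.

We can therefore feed any $\alpha\in A^\omega$ to $\sigma$. At each position $p$, read the shortest available prefix $u$ of the unread part of $\alpha$, and offer $w(p,u)$. Then $\sigma$ cuts this offer down to $u$ and outputs a letter. Available words are nonempty, so all of $\alpha$ is eventually read. The outcome thus has the form $(\alpha,\lambda(\alpha))$, and it lies in $L$ because $\sigma$ is winning.

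If rounds $0,\dots,i$ read $u_0,\dots,u_i$, then these rounds are the same for every input that begins with $u_0\cdots u_i$. Indeed, by induction on $j\le i$, round $j$ starts at the same position, and $u_j$ is again the shortest available prefix. So the letter $\lambda(\cdot)(i)$ is constant on the cylinder $u_0\cdots u_iA^\omega$.

For each fixed $i$, finitely many of these cylinders cover $A^\omega$, by compactness. Hence there is a number $f(i)\ge1$ such that $\lambda(\alpha)(i)$ depends only on $\alpha{\restriction}f(i)$. When O moves in round $i$ of $\Gamma_f(L)$, she has seen at least $f(i)$ letters of the input $\alpha$, so she can play $\lambda(\alpha)(i)$. The outcome is $(\alpha,\lambda(\alpha))\in L$, and she wins. ∎

## 3. Comparison and remarks

| Step | Proof in [6] | Section 2 |
|---|---|---|
| Auxiliary winning condition | $L$ re-encoded over a larger alphabet, with infinitely many non-skip moves required | The outcome lies in $L$ |
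| The condition is Borel | Transfinite induction | Continuous preimage |
| Player I | Pad the history with skips, run the strategy against endless skipping, and check a simulation | Holds by definition |
| Player O | König's lemma and a simulation | Compactness and a simulation |

The transfinite induction in [6] could be replaced by a continuity argument on a $G_\delta$ set. Even then, that route must handle plays with finite output and must translate two strategies. In the cut game every play has an outcome, and only one strategy is translated.

The cut game has uncountably many moves, so we quote Martin's theorem in its general textbook form, whereas [6] needs only finite alphabets. The standard proof [5, §20] establishes the general form directly, and passes through uncountable move sets even when the initial game has finite ones.

**Martin's theorem cannot be avoided.** Theorem 1 itself implies Borel determinacy for ordinary games over finite alphabets. To see this, let $K\subseteq(A\times B)^\omega$ be Borel, and add a new input letter $\#$. Let $L$ consist of those $(\alpha,\beta)$ for which deleting all pairs $(\alpha(n),\beta(n))$ with $\alpha(n)=\#$ leaves either a finite word or a word in $K$. This set is Borel, since deletion is continuous on the $G_\delta$ set where its result is infinite.

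- Suppose I has an omnipotent strategy for $L$. He runs it with $f\equiv1$, privately supplying an arbitrary reply to each $\#$. It produces infinitely many letters of $A$, and playing these wins the ordinary game for $K$.
- Suppose O wins $\Gamma_f(L)$. In the ordinary game, she appends each letter of her opponent to a simulated input, say at position $n$. She then appends $\#$'s until her strategy has produced $\beta(n)$, and plays that letter. The simulated outcome lies in $L$, so the real outcome lies in $K$.

**The other determinacy theorems of [6].** For Borel $L$, these are immediate from the same form of Martin's theorem.

First, each $\Gamma_f(L)$ is determined. It is already a game of that form, with $X_i=A^{f(i)}$ and $Y_i=B$, and its outcome is a continuous function of the play.

Second, take $f\equiv1$. Either I wins this game, or O wins it with some strategy $\sigma$. In the latter case the rule $b_i=\sigma\big((u_0\cdots u_i){\restriction}(i+1)\big)$ wins for every delay function. In the terminology of [6], it is an omnipotent round-counting strategy.

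## 4. Player I can forget the past delays

An *input-output-tracking strategy* is a map $\tau^*\colon A^*\times B^*\to A^\omega$. It is used in $\Gamma_f(L)$ by playing

$$u_i=\tau^*(u_0\cdots u_{i-1},\ b_0\cdots b_{i-1}){\restriction}f(i).$$

It sees the two words produced so far, but not how the input was divided into rounds. Klein and Zimmermann ask whether such strategies are weaker than history-tracking ones, and whether Theorem 1 holds for them [6, §§5, 7, 8]. I know of no earlier answer.

**Theorem 2.** *Let $L$ be any winning condition. If I has an omnipotent history-tracking strategy for $L$, then he has an omnipotent input-output-tracking strategy for $L$. Hence Theorem 1 holds for input-output-tracking strategies.*

*Proof.* Let $\tau$ be an omnipotent history-tracking strategy. For $y\in B^i$ and $d\in\mathbb N_+^i$, let $\operatorname{in}(y,d)$ be the input that $\tau$ produces in $i$ rounds with replies $y$ and delays $d$:

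$$\operatorname{in}(\varepsilon,\varepsilon)=\varepsilon,\qquad \operatorname{in}(yb,dn)=\operatorname{in}(y,d)\,\big(\tau(y,d){\restriction}n\big).$$

Say that $d$ *explains* $(x,y)$ if $|d|=|y|$ and $\operatorname{in}(y,d)=x$. Put $\tau^*(x,y)=\tau(y,d)$, where $d$ is the lexicographically least explanation of $(x,y)$. If there is no explanation, define $\tau^*(x,y)$ arbitrarily.

Take a play of some $\Gamma_f(L)$ that follows $\tau^*$. Let $(\alpha,\beta)$ be its outcome, and let $(x_i,y_i)$ be the words produced in its first $i$ rounds. The empty sequence explains $(x_0,y_0)$. If $d_i$ is the least explanation of $(x_i,y_i)$, then the concatenation $d_if(i)$ explains $(x_{i+1},y_{i+1})$. So every $d_i$ exists, and

$$d_{i+1}\le_{\mathrm{lex}}d_if(i).$$

For each $k$, the sequence $(d_i{\restriction}k)_{i\ge k}$ is therefore nonincreasing in the lexicographic well-order on $\mathbb N_+^k$, and so it is eventually constant. The eventual values extend one another as $k$ grows. They are thus the prefixes of a single delay function $g$.

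Given $k$, choose $i\ge k$ with $d_i{\restriction}k=g{\restriction}k$. Then $\operatorname{in}(\beta{\restriction}k,\ g{\restriction}k)$ is a prefix of $\operatorname{in}(y_i,d_i)=x_i$, and hence of $\alpha$. So when $\tau$ plays $\Gamma_g(L)$ against the replies $\beta$, the outcome is $(\alpha,\beta)$. Since $\tau$ is omnipotent, $(\alpha,\beta)\notin L$. ∎

## Sources of the ideas

The cut game is a variant of the point-open game of general topology, with output letters added. The observation that a strategy's replies to all points form an open cover comes from Galvin's work on that game [1]. The passage from a continuous map to a delay function by compactness appears in [3, §3]. Theorem 2 uses the classical leftmost-branch argument, and its statement is analogous to the existence of decomposition-invariant strategies in Banach–Mazur games [2].

## References

1. F. Galvin, Indeterminacy of point-open games, *Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys.* 26 (1978), 445–449.
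2. E. Grädel, Banach–Mazur games on graphs, *FSTTCS 2008*, LIPIcs. doi:10.4230/LIPIcs.FSTTCS.2008.1768.
3. M. Holtmann, Ł. Kaiser and W. Thomas, Degrees of lookahead in regular infinite games, *Logical Methods in Computer Science* 8(3:24) (2012). arXiv:1209.0800.
4. F. A. Hosch and L. H. Landweber, Finite delay solutions for sequential conditions, *ICALP 1972*, 45–60.
5. A. S. Kechris, *Classical Descriptive Set Theory*, Graduate Texts in Mathematics 156, Springer, 1995.
6. F. Klein and M. Zimmermann, What are strategies in delay games? Borel determinacy for games with lookahead, *CSL 2015*, LIPIcs 41, 519–533. Section numbers refer to arXiv:1504.02627.
7. D. A. Martin, Borel determinacy, *Annals of Mathematics* 102 (1975), 363–371.
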